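\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz-cd}
\usepackage{fullpage}

\title{A short proof of the structure theorem for enveloping V*-algebras of type I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{}

\newcommand{\B}{\mathcal B}
\renewcommand{\H}{\mathcal H}
\newcommand{\K}{\mathcal K}
\renewcommand{\S}{\mathcal S}
\newcommand{\II}{\mathbb I}
\newcommand{\RR}{\mathbb R}
\newcommand{\Prim}{\operatorname{Prim}}

\begin{document}

\begin{abstract}
How much structure theory does it take to compute an enveloping V*-algebra? Working in a model of set theory in which all sets of real numbers are Lebesgue measurable, Kornell proved that the enveloping V*-algebra of a separable C*-algebra of type I is the $\ell^\infty$-direct sum of type I factors indexed by its spectrum.

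We give a short proof of this theorem. A single self-adjoint operator separates the primitive ideals, and its spectral projections let us patch elements of the C*-algebra together into any field of compact operators. The proof needs no direct integrals, no Borel structure on the spectrum, and no form of Glimm's theorem. Beyond $\mathbf{ZF}$, it assumes only dependent choices and Lebesgue measurability.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation}
When all sets of real numbers are Lebesgue measurable, any bounded function can be applied to a self-adjoint operator. One may then hope for a noncommutative version of the passage from $C_0(X)$ to $\ell^\infty(X)$. Kornell \cite{Kornell} proposed the enveloping V*-algebra $V^*(A)$ for this role. His main theorem \cite[theorem 16.5]{Kornell} computes it for every separable C*-algebra $A$ of type I, in analogy with Davies's description of the $\sigma$-envelope \cite[theorem 4.5]{Davies}. The theorem is stated in the Chang model in \cite{Kornell}, and in a Solovay model in the thesis \cite{Thesis}. Our comparisons refer to the former.

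Kornell's proof has two halves. The first identifies $V^*(A)$ with the continuum-weak closure of $A$ in its atomic representation \cite[proposition 15.6]{Kornell}. It compares two universal properties, and it rests on a theory of continuum-weakly continuous functionals that is built with Fubini's theorem and the axiom of choice almost everywhere. The second half computes that closure by duality. A functional that annihilates $A$ is disintegrated over the spectrum $\hat A$, using direct integrals and an automatic normality theorem that comes from the Baire property \cite[lemma 12.7]{Kornell}. It is then tested against the enveloping Borel $*$-algebra, using the fact that $\hat A$ is standard in the Davies Borel structure.

\subsection*{Results}
We prove the same theorem without these tools: if $A$ is a separable C*-algebra of type I, then restriction to the atomic representation is a continuum-weakly homeomorphic $*$-isomorphism
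$$V^*(A) \cong \bigoplus_{\gamma \in \hat A} \gamma(A)''.$$
This is theorem \ref{main}. Instead of arguing by duality, we construct each element of the right side. There are three steps, and the first two apply to every separable C*-algebra.
\begin{enumerate}
\item By Choquet's theorem, restriction is a homeomorphism onto its image $R$, and $R$ is closed under weak limits of bounded sequences.
\item One element of $R$ encodes each primitive ideal by a real number. Its spectral projections give all the indicator functions on $\Prim(A)$. Approximation in norm by step functions then gives $\bigoplus_{J \in \Prim(A)} A/J \subseteq R$.
\item If $A$ is type I, then this direct sum contains every field of compact operators over $\hat A$, and every field of bounded operators is the limit of a sequence of such fields.
\end{enumerate}
The argument takes place in $\mathbf{ZF + DC + LM}$, so it applies both in the Chang model as used in \cite{Kornell} and in Solovay's model \cite{Solovay}. It does not use the axiom of choice almost everywhere, the Baire property, or the perfect set property, and it assumes no result of \cite{Kornell}.

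Several ingredients have earlier sources. From \cite{Kornell} come lemma \ref{sequences}, the appeal to Choquet's theorem, the use of measurability in the commutative case, and sums of the form $\sum_n z_n a_n$ with central projections $z_n$. There, such a sum approximates an operator against one functional, after a null set is discarded; here it approximates in norm, at every point. Proposition \ref{embedding} parallels Davies's theorem that the atomic representation of the $\sigma$-envelope is faithful \cite[theorem 3.2]{Davies}. The central projections of open subsets of $\Prim(A)$ are classical \cite{Effros, Halpern}, and proposition \ref{center} is an analog of the Dauns--Hofmann theorem \cite{DaunsHofmann} for arbitrary subsets. Lemma \ref{countable} is folklore, and lemma \ref{compacts} is textbook material \cite[section 6.1]{Pedersen}; both are proved below. The contribution of this note is the direct construction in steps (2) and (3), together with the observation that it needs only the sequential closure provided by step (1).

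\subsection*{Notation and terminology}
The axiom $\mathbf{DC}$ is the axiom of dependent choices, and $\mathbf{LM}$ asserts that all subsets of $\RR$ are Lebesgue measurable. We write $\lambda$ for Lebesgue measure on $\II = [0,1]$, and $1_T$ for the indicator function of a set $T$. Sequences are indexed from $1$, ideals are closed and two-sided, and direct sums of algebras are $\ell^\infty$-direct sums. The words ``weakly'' and ``strongly'' refer to the operator topologies.

Throughout, $A$ is a separable C*-algebra, not necessarily unital. A state $\mu$ has GNS representation $\gamma_\mu$ on $\H_\mu$, with cyclic unit vector $\xi_\mu$. The universal representation $\gamma_\S$, on $\H_\S$, is the direct sum of the $\gamma_\mu$ over all states. The atomic representation $\gamma_\partial$, on $\H_\partial \subseteq \H_\S$, is their direct sum over the pure states. We write $\Prim(A)$ for the set of kernels $\ker \gamma_\mu$ with $\mu$ pure.

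As in \cite{Kornell}, an element $\gamma \in \hat A$ is identified with the direct sum of the representations $\gamma_\mu$ as $\mu$ runs over one equivalence class of pure states. Thus, $\gamma(A)''$ is a type I factor, $\gamma_\partial = \bigoplus_{\gamma \in \hat A} \gamma$, and $\bigoplus_{\gamma \in \hat A}\gamma(A)''$ is a von Neumann algebra on $\H_\partial$.

We use the definition of type I from \cite[section 6.1]{Pedersen}, which is also the basic reference of \cite{Kornell}: each nonzero quotient $B$ of $A$ contains a nonzero positive element $e$ such that $eBe$ is commutative.

\section{Cheat sheet}

Besides the spectral theorem and the convergence theorems of Lebesgue integration, we use the following standard facts. Their usual proofs go through in $\mathbf{ZF + DC}$. In particular, the proof of \ref{choquet} needs the Hahn--Banach theorem only for a continuous sublinear functional on a separable Banach space, where one can extend along a dense sequence. See \cite{BlackadarFarah} for a general account of separable C*-algebras without choice.

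\begin{remark}[\cite{Dixmier}, chapters 1 and 2]\label{gns}
An injective $*$-homomorphism of C*-algebras is isometric. If $\mu$ is a pure state of $A$, then $\gamma_\mu(A)$ is weakly dense in $\B(\H_\mu)$, and every nonzero vector of $\H_\mu$ is cyclic. Two representations with cyclic vectors that induce the same state are unitarily equivalent.
\end{remark}

\begin{remark}[\cite{Kechris}, theorems 17.41 and 17.12]\label{measure}
Every Borel probability measure on a Polish space $X$ is the image of $\lambda$ under a Borel function $g\colon \II \to X$; the atoms, if any, are assigned intervals. By Lusin's theorem, $g$ is continuous on compact sets of measure arbitrarily close to $1$.
\end{remark}

\begin{remark}[Choquet; \cite{Phelps}, sections 1 and 3, and \cite{Dixmier}, 2.5.5]\label{choquet}
The positive functionals on $A$ of norm at most $1$ form a compact metrizable convex set in the weak* topology. Its extreme points are $0$ and the pure states, and they form a $G_\delta$ subset. Each point of the convex set is the barycenter of a Borel probability measure on this subset.
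\end{remark}

\section{Basic definitions}

\begin{definition}[\cite{Kornell}]
Let $\H$ be a Hilbert space. Call $\eta\colon \II \to \H$ a \underline{square-integrable family} if $\int_0^1 \|\eta_t\|^2\,dt < \infty$. The \underline{continuum-weak topology} on $\B(\H)$ is the weakest topology for which $x \mapsto \int_0^1 \langle \eta_t | x \zeta_t\rangle\,dt$ is continuous for all such families $\eta$ and $\zeta$. A \underline{V*-algebra} is a C*-subalgebra of $\B(\H)$ that is closed in this topology. The \underline{enveloping V*-algebra} $V^*(A)$ is the continuum-weak closure of $\gamma_\S(A)$.
\end{definition}

\begin{remark}
The integrands are measurable by $\mathbf{LM}$. By polarization, the topology is already generated by the positive functionals
$$\varphi_\eta(x) = \int_0^1 \langle \eta_t | x \eta_t \rangle\,dt.$$
It lies between the weak operator topology and the norm topology. The adjoint is continuous and multiplication is separately continuous, so $V^*(A)$ is a V*-algebra.
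\end{remark}

\begin{lemma}\label{sequences}
A bounded sequence in $\B(\H)$ that converges weakly also converges continuum-weakly, to the same limit.
\end{lemma}

\begin{proof}
Apply the dominated convergence theorem to the integral defining $\varphi_\eta$.
\end{proof}

\section{Spectral projections in a V*-algebra}

\begin{lemma}\label{spectral}
Let $h$ be a self-adjoint element of a V*-algebra $E \subseteq \B(\H)$, and let $T \subseteq \RR \setminus \{0\}$ be any set. There is a projection $p \in E$ such that $p\xi = 1_T(s)\xi$ whenever $h\xi = s\xi$, for $s \in \RR$ and $\xi \in \H$.
\end{lemma}

\begin{proof}
If $C \subseteq T$ is compact, then $1_C$ is the pointwise limit of a bounded sequence of continuous functions that vanish at $0$, so $1_C(h) \in E$ by lemma \ref{sequences}. These projections form an increasing net; let $p$ be its strong limit. Since singletons are compact, $p$ acts on eigenvectors as stated. It remains to show that the net converges to $p$ continuum-weakly.

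Fix $\epsilon > 0$ and a square-integrable family $\eta$, normalized so that $\varphi_\eta(1) = 1$. The Borel probability measure $m(B) = \varphi_\eta(1_B(h))$ is the image of $\lambda$ under a Borel function $g\colon \II \to \RR$. The set $g^{-1}(T)$ is measurable by $\mathbf{LM}$. By inner regularity and Lusin's theorem, there are compact sets $K \subseteq g^{-1}(T)$ and $K' \subseteq \II \setminus g^{-1}(T)$ on which $g$ is continuous, with $\lambda(K \cup K') > 1 - \epsilon$. Their images $C \subseteq T$ and $C' \subseteq \RR \setminus T$ are compact, and $m(C \cup C') > 1 - \epsilon$. Now $p \leq 1 - 1_{C'}(h)$, so every compact set $D$ with $C \subseteq D \subseteq T$ satisfies
$$0 \leq \varphi_\eta(p - 1_D(h)) \leq \varphi_\eta(1 - 1_{C'}(h) - 1_C(h)) < \epsilon. \qedhere$$
\end{proof}

\section{The atomic representation}

\begin{remark}\label{restriction}
The subspace $\H_\partial \subseteq \H_\S$ reduces $\gamma_\S(A)$, and hence $V^*(A)$. Restriction to it is a continuum-weakly continuous $*$-homomorphism $\pi\colon V^*(A) \to \B(\H_\partial)$ with $\pi \circ \gamma_\S = \gamma_\partial$. We write $R = \pi(V^*(A))$.
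\end{remark}

\begin{proposition}\label{embedding}
The map $\pi$ is a continuum-weakly homeomorphic $*$-isomorphism of $V^*(A)$ onto $R$. The C*-algebra $R$ is closed under weak limits of bounded sequences.
\end{proposition}

\begin{proof}
Let $\eta$ be a square-integrable family in $\H_\S$. The functional $\varphi_\eta \circ \gamma_\S$ is positive, so by \ref{choquet} and \ref{measure} it has the form $a \mapsto c\int_0^1 \omega_t(a)\,dt$, where $c \geq 0$ and each $\omega_t$ is a pure state or zero. Put $\zeta_t = \sqrt c\,\xi_{\omega_t} \in \H_\partial$, reading $\xi_0$ as $0$. Then
\begin{equation}\tag{$*$}\label{star}
\varphi_\eta(x) = \varphi_\zeta(\pi(x))
\end{equation}
for all $x \in \gamma_\S(A)$, and by continuity for all $x \in V^*(A)$. The functionals $\varphi_\eta$ separate points and generate the topology, so $\pi$ is injective and its inverse is continuous. Being injective, $\pi$ is also isometric.

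Suppose that a bounded sequence $(\pi(x_n))$ converges weakly to $y$. Then $(x_n)$ is bounded. By \eqref{star} for constant families and by lemma \ref{sequences}, the sequence $(\langle \xi | x_n \xi\rangle)$ converges for each $\xi \in \H_\S$. By polarization, $(x_n)$ converges weakly to some operator $x$. Lemma \ref{sequences} gives $x \in V^*(A)$, and clearly $\pi(x) = y$.
\end{proof}

\section{Primitive ideals}

\begin{lemma}\label{countable}
There is a sequence $(d_n)$ of positive contractions in $A$ such that every ideal of $A$ is the closed linear span of the terms that belong to it.
\end{lemma}

\begin{proof}
Let $(b_i)$ be dense in the positive contractions of $A$, and let $(d_n)$ enumerate the elements $(b_i - q)_+$ for rational $q > 0$. Given $q$ and a positive contraction $b$ in an ideal $J$, take $i$ with $\|b - b_i\| < q$. The image of $b_i$ in $A/J$ has norm less than $q$, so $(b_i - q)_+ \in J$, and this element is within $2q$ of $b$.
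\end{proof}

\begin{remark}
Fix such a sequence $(d_n)$. From now on, $\mu$ and $\nu$ denote pure states. For $S \subseteq \Prim(A)$, let $z_S \in \B(\H_\partial)$ be the projection that acts on each $\H_\mu$ as the scalar $1_S(\ker \gamma_\mu)$.
\end{remark}

\begin{proposition}\label{center}
For every set $S \subseteq \Prim(A)$, we have $z_S \in R$.
\end{proposition}

\begin{proof}
Let $c_n = \sum_j 2^{-j} d_j d_n d_j$. If $\gamma_\mu(c_n)\xi = 0$, then by positivity $\gamma_\mu(d_n)$ annihilates each vector $\gamma_\mu(d_j)\xi$. For $\xi \neq 0$, these vectors span a dense subspace of $\H_\mu$. Thus, $\gamma_\mu(c_n)$ is injective if $d_n \notin \ker\gamma_\mu$, and it is zero otherwise. It follows that $\gamma_\partial(c_n)^{1/j} \to z_{U_n}$ strongly as $j \to \infty$, where $U_n = \{J \in \Prim(A) : d_n \notin J\}$. By proposition \ref{embedding}, $R$ contains each $z_{U_n}$, so it contains $h = \sum_n 3^{-n} z_{U_n}$.

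The operator $h$ acts on $\H_\mu$ as the scalar $\tau(\ker\gamma_\mu)$, where
$$\tau(J) = \sum_{n \,:\, d_n \notin J} 3^{-n}.$$
By lemma \ref{countable}, $\tau$ is injective on $\Prim(A)$ and never zero there. Apply lemma \ref{spectral} to the self-adjoint operator $\pi^{-1}(h)$ and the set $T = \tau(S)$. The resulting projection $p \in V^*(A)$ satisfies $\pi(p) = z_S$.
\end{proof}

\begin{proposition}\label{patching}
Let $y = \bigoplus_\mu y_\mu$ be a bounded operator on $\H_\partial$. Suppose that for each $J \in \Prim(A)$ there exists $a \in A$ such that $y_\mu = \gamma_\mu(a)$ whenever $\ker \gamma_\mu = J$. Then $y \in R$. In other words, $R$ contains $\bigoplus_{J \in \Prim(A)} A/J$.
\end{proposition}

\begin{proof}
Fix $\epsilon > 0$ and a dense sequence $(a_n)$ in $A$. With $J$ and $a$ as in the statement, $\|y_\mu - \gamma_\mu(a_n)\|$ is the norm of $a - a_n$ in $A/J$, so it depends on $\mu$ only through $J = \ker\gamma_\mu$. Let $S_n$ consist of those $J$ for which $n$ is the least index that makes this norm less than $\epsilon$. The sets $S_n$ partition $\Prim(A)$. The partial sums of
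$$\sum_n z_{S_n} \gamma_\partial(a_n)$$
lie in $R$ by proposition \ref{center}. They are bounded by $\|y\| + \epsilon$, and they converge strongly to an operator within $\epsilon$ of $y$ in norm. This operator is in $R$ by proposition \ref{embedding}. Since $R$ is norm closed, $y \in R$.
\end{proof}

\section{Separable C*-algebras of type I}

\begin{lemma}\label{compacts}
If $A$ is type I, then $\gamma_\mu(A)$ contains the compact operators $\K(\H_\mu)$ for each pure state $\mu$. Moreover, $\ker \gamma_\nu = \ker \gamma_\mu$ implies that $\gamma_\nu$ and $\gamma_\mu$ are unitarily equivalent.
\end{lemma}

\begin{proof}
Take a nonzero positive $e \in \gamma_\mu(A)$ such that $e\gamma_\mu(A)e$ is commutative. By weak density, $e\B(\H_\mu)e$ is commutative, so $e$ has rank one. After scaling, $e$ is the projection onto a unit vector $\xi$. Since $\xi$ is cyclic, $\gamma_\mu(A)e\gamma_\mu(A)$ spans a dense subspace of $\K(\H_\mu)$, which proves the first claim.

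If the kernels agree, then $\theta\colon \gamma_\mu(a) \mapsto \gamma_\nu(a)$ is a $*$-isomorphism. Take a unit vector $\xi'$ in the range of the nonzero projection $\theta(e)$. Applying $\theta$ to the identity $e\gamma_\mu(a)e = \langle \xi|\gamma_\mu(a)\xi\rangle e$, we obtain $\langle \xi'|\gamma_\nu(a)\xi'\rangle = \langle \xi|\gamma_\mu(a)\xi\rangle$ for all $a \in A$. Both vectors are cyclic, so \ref{gns} applies.
\end{proof}

\begin{theorem}[Kornell]\label{main}
For every separable C*-algebra $A$ of type I, there is exactly one continuum-weakly homeomorphic $*$-isomorphism that completes the following diagram:
$$
\begin{tikzcd}
A \arrow{r}{\gamma_\S} \arrow{rd}[swap]{\gamma_\partial}
& V^*(A) \arrow[dotted, leftrightarrow]{d}{!}[swap]{\cong} \\
& \bigoplus_{\gamma \in \hat A} \gamma(A)''
\end{tikzcd}
$$
\end{theorem}

\begin{proof}
Uniqueness holds because $\gamma_\S(A)$ is continuum-weakly dense in $V^*(A)$. The algebra $M = \bigoplus_{\gamma} \gamma(A)''$ is weakly closed and contains $\gamma_\partial(A)$, so $R \subseteq M$. By proposition \ref{embedding}, we need only show that $M \subseteq R$.

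Call a bounded operator $y = \bigoplus_\mu y_\mu$ on $\H_\partial$ a \underline{field} if $y_\nu = u y_\mu u^*$ for every unitary $u\colon \H_\mu \to \H_\nu$ that intertwines $\gamma_\mu$ and $\gamma_\nu$. Each element of $M$ is a field, because the commutants $\gamma(A)'$ contain the projections onto the summands $\H_\mu$, as well as the intertwiners between them.

\emph{A field $y$ whose components are compact belongs to $R$.} Indeed, given $J = \ker\gamma_\mu$, lemma \ref{compacts} provides $a \in A$ with $y_\mu = \gamma_\mu(a)$. If also $\ker \gamma_\nu = J$, then the same lemma provides a unitary intertwiner $u$, and $y_\nu = u\gamma_\mu(a)u^* = \gamma_\nu(a)$. Thus, proposition \ref{patching} applies.

Now define a field $k$ of compact positive contractions by
$$k_\mu = \sum_{n \,:\, \gamma_\mu(d_n) \in \K(\H_\mu)} 2^{-n}\gamma_\mu(d_n).$$
If $k_\mu\xi = 0$, then each term of this sum annihilates $\xi$. These terms span a dense subspace of $\K(\H_\mu)$, by lemma \ref{compacts} and by lemma \ref{countable} for the ideal $\gamma_\mu^{-1}(\K(\H_\mu))$, so $\xi = 0$. Hence $k$ is injective, and $k^{1/j} \to 1$ strongly.

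For any $x \in M$, the operators $xk^{1/j}$ are fields with compact components, so they belong to $R$. They form a bounded sequence that converges strongly to $x$. By proposition \ref{embedding}, $x \in R$.
\end{proof}

\begin{corollary}[Kornell]
For each second countable locally compact Hausdorff space $X$, the inclusion $C_0(X) \subseteq \ell^\infty(X)$ extends to a continuum-weakly homeomorphic $*$-isomorphism $V^*(C_0(X)) \cong \ell^\infty(X)$.
\end{corollary}

\begin{proof}
The algebra $C_0(X)$ is separable and type I. Its pure states are the point evaluations, whose GNS representations are one-dimensional and pairwise inequivalent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BlackadarFarah}
B. Blackadar and I. Farah, \emph{Set-theoretic absoluteness for analysts and separable C*-algebras without Choice}, arXiv:2602.15812 (2026).

\bibitem{DaunsHofmann}
J. Dauns and K. H. Hofmann, \emph{Representation of rings by sections}, Mem. Amer. Math. Soc. \textbf{83} (1968).

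\bibitem{Davies}
E. B. Davies, \emph{On the Borel structure of C*-algebras}, Comm. Math. Phys. \textbf{8} (1968), 147--163.

\bibitem{Dixmier}
J. Dixmier, \emph{C*-algebras}, North-Holland, 1977.

\bibitem{Effros}
E. G. Effros, \emph{A decomposition theory for representations of C*-algebras}, Trans. Amer. Math. Soc. \textbf{107} (1963), 83--106.

\bibitem{Halpern}
H. Halpern, \emph{Open projections and Borel structures for C*-algebras}, Pacific J. Math. \textbf{50} (1974), no. 1.

\bibitem{Kechris}
A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Kornell}
A. Kornell, \emph{V*-algebras}, arXiv:1502.01516 (February 2015).

\bibitem{Thesis}
A. Kornell, \emph{Operator algebras in Solovay's model}, Ph.D. thesis, University of California, Berkeley.

\bibitem{Pedersen}
G. K. Pedersen, \emph{C*-algebras and their Automorphism Groups}, Academic Press, 1979.

\bibitem{Phelps}
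R. R. Phelps, \emph{Lectures on Choquet's Theorem}, second edition, Lecture Notes in Math. 1757, Springer, 2001.

\bibitem{Solovay}
R. M. Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. (2) \textbf{92} (1970), 1--56.

\end{thebibliography}

\end{document}
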